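\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\pre}{\operatorname{pre}}
\newcommand{\suf}{\operatorname{suf}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{frontmatter}

\title{A short proof of the classification of weighted paths with equal extended chromatic symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that two weighted paths have the same extended chromatic symmetric function if and only if their weight compositions have factorizations that differ by reversing some of the factors. Aliniaeifard, Wang and van Willigenburg deduced this theorem from the classification of equal ribbon Schur functions by Billera, Thomas and van Willigenburg.

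We do not use that classification, and obtain it as a corollary. In its place we use two counting lemmas on binary words and the choice of a largest divisor.
\end{abstract}

\end{frontmatter}

\tableofcontents

\section{Introduction}\label{sec:intro}
In 1995 Stanley attached to every graph $G$ a symmetric function $X_G$ that records its proper colourings, and asked whether it can take the same value on two nonisomorphic trees \cite{Stan95}. Crew and Spirkl later extended $X_G$ to graphs with weighted vertices \cite{CS}. In this setting even two nonisomorphic weighted paths can have the same function, as an example of Loebl and Sereni shows \cite{LS}. Aliniaeifard, Wang and van Willigenburg then found all such coincidences \cite[Theorem 4.12]{AWvW}: they arise by factoring the sequence of weights under an operation $\circ$ and reversing some of the factors. Related results were found independently by Aliste-Prieto, Crew, Spirkl and Zamora \cite{ACSZ}, using the $\mathcal{L}$-polynomial of \cite{AZ}.

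Both routes rest on the classification of equal ribbon Schur functions by Billera, Thomas and van Willigenburg \cite[Theorem 4.1]{BTvW}, and this is where the difficulty lies. Its proof occupies Sections 4 and 5 of \cite{BTvW}, and was recently described by Jin and Li as highly nontrivial \cite[Section 1]{JL}. We know of no other proof of its necessity direction. Here we prove the theorem on weighted paths directly, using nothing about symmetric functions except that the power sums freely generate them.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes notation and encodes compositions as binary words. In Section~\ref{sec:coarse} we obtain the easy direction, Corollary~\ref{cor:suff}, and turn the other direction into a question about counting coarsenings. Section~\ref{sec:lemmas} contains our two tools, Lemmas~\ref{lem:add} and~\ref{lem:descent}. In Section~\ref{sec:rigid} we introduce rigid divisors, construct one in Proposition~\ref{prop:start} and show how to enlarge it in Proposition~\ref{prop:grow}. Finally, in Section~\ref{sec:equality} the largest rigid divisor gives the classification, Theorem~\ref{the:main}, and the ribbon case follows in Corollary~\ref{cor:ribbon}.

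\section{Preliminaries}\label{sec:prelim}
A \textit{composition} $\alpha\vDash n$ is a list $(\alpha_1,\dots,\alpha_{\ell(\alpha)})$ of positive integers, called \textit{parts}, with sum $|\alpha|=n$. All our compositions are nonempty. Reading $\alpha$ backwards gives its \textit{reversal} $\alpha^r$. We write $\beta\succcurlyeq\alpha$, and call $\beta$ a \textit{coarsening} of $\alpha$, if $\beta$ results from merging runs of adjacent parts of $\alpha$ into their sums. The \textit{concatenation} $\alpha\cdot\beta$ lists the parts of $\alpha$ and then those of $\beta$. The \textit{near concatenation} $\alpha\odot\beta$ does the same, but merges the last part of $\alpha$ with the first part of $\beta$. We write $\gamma^{\odot i}$ for the near concatenation of $i$ copies of $\gamma$.

\begin{definition}\label{def:circ}\cite{BTvW}
For compositions $\alpha$ and $\gamma$, let
$$\alpha\circ\gamma=\gamma^{\odot\alpha_1}\cdot\gamma^{\odot\alpha_2}\cdot\ \cdots\ \cdot\gamma^{\odot\alpha_{\ell(\alpha)}}.$$
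We write $\alpha\sim\beta$ if there are factorizations $\alpha=\alpha^{(1)}\circ\cdots\circ\alpha^{(t)}$ and $\beta=\beta^{(1)}\circ\cdots\circ\beta^{(t)}$ in which each $\beta^{(i)}$ is $\alpha^{(i)}$ or $(\alpha^{(i)})^r$.
\end{definition}

Let $[n]=\{1,\dots,n\}$. A \textit{word of size $n$} is a function $f:[n-1]\to\{0,1\}$. The \textit{word of} $\alpha\vDash n$ takes the value $1$ exactly at the partial sums $\alpha_1+\cdots+\alpha_i$ with $1\le i<\ell(\alpha)$. This is a bijection between compositions of $n$ and words of size $n$. If $\alpha$ has word $f$, then $\alpha^r$ has word $f^r$, where $f^r(a)=f(n-a)$. If also $\gamma\vDash m$ has word $g$, then the word of $\alpha\circ\gamma$ is
\begin{equation}\label{eq:circ}
a\longmapsto\begin{cases} g(a\bmod m)&\text{if } m\nmid a,\\ f(a/m)&\text{if } m\mid a.\end{cases}
\end{equation}
From \eqref{eq:circ} we see that $\circ$ is associative with identity $(1)$, and that $(\alpha\circ\gamma)^r=\alpha^r\circ\gamma^r$. In particular, $\alpha\sim\beta^r$ implies $\alpha\sim\beta$.

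\begin{example}\label{ex:words}
The compositions $(1,2)\circ(1,2)=(1,2,1,3,2)$ and $(2,1)\circ(1,2)=(1,3,2,1,2)$ have words $f=10110010$ and $g=10010110$.
\end{example}

If $f$ is a word of size $n$ and $1\le k\le n$, then its \textit{prefix} $\pre_kf$ and \textit{suffix} $\suf_kf$ are the words of size $k$ given by
$$(\pre_kf)(a)=f(a),\qquad(\suf_kf)(a)=f(n-k+a).$$

The algebra $\Sym$ of symmetric functions over $\mathbb{Q}$ is freely generated by the \textit{power sums} $p_i=\sum_jx_j^i$ for $i\ge1$ \cite[Chapter 7]{EC2}. We will study the following elements of it.

\begin{definition}\label{def:X}\cite{CS}
The \textit{weighted path} of a composition $\alpha$ of length $\ell$ is the path with vertices $1,\dots,\ell$ in order, where vertex $i$ has weight $\alpha_i$. Its \textit{extended chromatic symmetric function} is
$$X_\alpha=X_{(P_\ell,\alpha)}=\sum_\kappa x_{\kappa(1)}^{\alpha_1}\cdots x_{\kappa(\ell)}^{\alpha_\ell},$$
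summed over the colourings $\kappa:[\ell]\to\Z^+$ that are \textit{proper}, meaning that adjacent vertices receive different colours.
\end{definition}

Clearly $X_{(i)}=p_i$ and $X_{\alpha^r}=X_\alpha$.

\section{Counting coarsenings}\label{sec:coarse}
The results of this section are known, and we include their proofs for completeness. The substitution used in Corollary~\ref{cor:suff} follows \cite[Theorem 7.3]{AWvW}; see also \cite[Section 7]{RSvW}.

\begin{proposition}\label{prop:expand}
For compositions $\alpha$ and $\gamma$,
\begin{equation}\label{eq:blocks}
X_{\alpha\circ\gamma}=\sum_{\beta\succcurlyeq\alpha}(-1)^{\ell(\alpha)-\ell(\beta)}\prod_{i=1}^{\ell(\beta)}X_{\gamma^{\odot\beta_i}}.
\end{equation}
In particular, taking $\gamma=(1)$,
\begin{equation}\label{eq:power}
X_\alpha=\sum_{\beta\succcurlyeq\alpha}(-1)^{\ell(\alpha)-\ell(\beta)}p_{\beta_1}\cdots p_{\beta_{\ell(\beta)}}.
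\end{equation}
\end{proposition}

\begin{proof}
The weighted path of $\alpha\circ\gamma$ consists of the paths of the $\gamma^{\odot\alpha_i}$, joined by $\ell(\alpha)-1$ further edges. Consider the colourings that are proper on each of these smaller paths. A set $S$ of joining edges determines a coarsening $\beta$ of $\alpha$ with $\ell(\alpha)-\ell(\beta)=|S|$. Contracting $S$ shows that the colourings in which every edge of $S$ is monochromatic have generating function $\prod_iX_{\gamma^{\odot\beta_i}}$. Now apply inclusion-exclusion.
\end{proof}

\begin{corollary}\label{cor:suff}
If $\alpha\sim\beta$, then $X_\alpha=X_\beta$.
\end{corollary}

\begin{proof}
Let $U_\gamma$ be the algebra endomorphism of $\Sym$ with $U_\gamma(p_i)=X_{\gamma^{\odot i}}$. By \eqref{eq:blocks} and \eqref{eq:power} we have $X_{\alpha\circ\gamma}=U_\gamma(X_\alpha)$, so
$$X_{\alpha^{(1)}\circ\cdots\circ\alpha^{(t)}}=U_{\alpha^{(t)}}\cdots U_{\alpha^{(1)}}(p_1).$$
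Since $(\gamma^r)^{\odot i}=(\gamma^{\odot i})^r$, we have $U_{\gamma^r}=U_\gamma$. Hence reversing factors does not change the right-hand side.
\end{proof}

For the converse we need a convenient form of the coefficients in \eqref{eq:power}.

\begin{definition}\label{def:N}
For a word $f$ of size $n$ and $\delta=(\delta_1,\dots,\delta_t)\vDash n$, let
$$N_f(\delta)=\sum_{\sigma}\ \prod_{i=1}^{t-1}f(\delta_{\sigma(1)}+\cdots+\delta_{\sigma(i)}),$$
where $\sigma$ runs over the permutations of $[t]$.
\end{definition}

If $f$ is the word of $\alpha$, then $N_f(\delta)$ counts the permutations that rearrange $\delta$ into a coarsening of $\alpha$. Note that $N_{f^r}=N_f$.

\begin{example}
In Example~\ref{ex:words} we have $N_f(4,3,2)=2$, from the coarsenings $(4,3,2)$ and $(3,4,2)$. Likewise $N_g(4,3,2)=2$, from $(4,3,2)$ and $(4,2,3)$.
\end{example}

\begin{corollary}\label{cor:N}
Let $\alpha$ and $\beta$ have words $f$ and $g$. If $X_\alpha=X_\beta$, then $|\alpha|=|\beta|$ and $N_f=N_g$.
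\end{corollary}

\begin{proof}
The degree of $X_\alpha$ is $|\alpha|$. By \eqref{eq:power}, $N_f(\delta)$ is the absolute value of the coefficient of $p_{\delta_1}\cdots p_{\delta_t}$ in $X_\alpha$, times the number of permutations that fix $\delta$.
\end{proof}

\section{Two lemmas on words}\label{sec:lemmas}
Guided by \eqref{eq:circ}, we will compare words while ignoring the positions divisible by some $m$.

\begin{definition}\label{def:prim}
Let $m\mid n$. A composition of $n$ is \textit{$m$-primitive} if no nonempty proper subcollection of its parts has sum divisible by $m$. For words $f,g$ of size $n$ we write
\begin{enumerate}[1.]
\item $f=_mg$ if $f(a)=g(a)$ whenever $m\nmid a$, and
\item $f\approx_mg$ if $N_f(\delta)=N_g(\delta)$ for every $m$-primitive $\delta\vDash n$.
\end{enumerate}
\end{definition}

Both are equivalence relations. If $\delta$ is $m$-primitive, then $N_f(\delta)$ involves no value of $f$ at a multiple of $m$, so $f=_mg$ implies $f\approx_mg$. Every composition of $n$ is $n$-primitive, so $f\approx_ng$ means that $N_f=N_g$.

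\begin{example}
The composition $(1,4,4)$ is $3$-primitive, while $(4,3,2)$ is not. The words in Example~\ref{ex:words} satisfy $f=_3g$.
\end{example}

Our first lemma uses only compositions with two or three parts.

\begin{lemma}\label{lem:add}
Let $f\approx_mg$ be words of size $n$. Put $u=f-g^r$ and $v=f-g$, and extend these to $n$-periodic functions on $\Z$ that vanish on $n\Z$.
\begin{enumerate}[1.]
\item If $m\nmid a$, then $u(-a)=-u(a)$, $v(-a)=-v(a)$ and $u(a)v(a)=0$.
\item If $m$ divides none of $a$, $b$, $a+b$, then
$$u(a+b)=u(a)+u(b)\quad\text{or}\quad v(a+b)=v(a)+v(b).$$
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part we may take $a\in[n-1]$. The $m$-primitive composition $(a,n-a)$ gives $f(a)+f^r(a)=g(a)+g^r(a)$. As all values are $0$ or $1$, we have an equality of multisets
\begin{equation}\label{eq:pair}
\{f(a),f^r(a)\}=\{g(a),g^r(a)\},
\end{equation}
from which all three assertions follow.

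For the second part, let $c_1,c_2,c_3\in[n-1]$ be the residues of $a,b,-a-b$ modulo $n$. Their sum is $n$ or $2n$. By the first part we may negate both $a$ and $b$, so assume that the sum is $n$. Then $(c_1,c_2,c_3)$ is $m$-primitive. Writing $\langle h\rangle=h(c_1)+h(c_2)+h(c_3)$, we have
$$N_f(c_1,c_2,c_3)=\sum_{i\ne j}f(c_i)f^r(c_j)=\langle f\rangle\langle f^r\rangle-\langle ff^r\rangle,$$
and similarly for $g$. By \eqref{eq:pair}, $\langle ff^r\rangle=\langle gg^r\rangle$ and $\langle f\rangle+\langle f^r\rangle=\langle g\rangle+\langle g^r\rangle$. Thus the numbers $\langle f\rangle,\langle f^r\rangle$ have the same sum and product as $\langle g\rangle,\langle g^r\rangle$. Hence $\langle f\rangle$ equals $\langle g^r\rangle$ or $\langle g\rangle$, that is, $\langle u\rangle=0$ or $\langle v\rangle=0$. By the first part, this is the claim.
\end{proof}

Our second lemma turns a disagreement between two words into a relation between shorter words.

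\begin{lemma}\label{lem:descent}
Let $m\mid M\mid n$, and let $f,g$ be words of size $n$ with $f\approx_Mg$ and $f=_mg$. If $f(a)\ne g(a)$ and $M\nmid a$, then $m\mid a$ and
$$\pre_{n-a}f\approx_m\suf_{n-a}g.$$
\end{lemma}

\begin{proof}
We have $m\mid a$ because $f=_mg$. Let $\delta\vDash n-a$ be $m$-primitive. Then $(a)\cdot\delta$ is $M$-primitive: among the sums of its nonempty proper subcollections, only $a$ and $n-a$ are divisible by $m$, and neither is divisible by $M$. Separating the orderings that put the new part $a$ first or last gives
$$N_f((a)\cdot\delta)=f(a)\,N_{\suf_{n-a}f}(\delta)+f(n-a)\,N_{\pre_{n-a}f}(\delta)+R,$$
where $R$ is the contribution of the orderings that begin and end with parts of $\delta$. No proper partial sum of such an ordering is divisible by $m$. Hence replacing $f$ by $g$ changes neither $R$ nor the two counts on the right-hand side. Subtracting the same formula for $g$, and writing $v=f-g$, we obtain
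$$0=v(a)\,N_{\suf_{n-a}g}(\delta)+v(n-a)\,N_{\pre_{n-a}f}(\delta).$$
By Lemma~\ref{lem:add} for the modulus $M$ we have $v(n-a)=-v(a)\ne0$, and the result follows.
\end{proof}

\section{Rigid divisors}\label{sec:rigid}
Throughout this section $f$ and $g$ are words of size $n$ with $N_f=N_g$ and $g\notin\{f,f^r\}$. Lemma~\ref{lem:add} applies with modulus $n$, so $u=f-g^r$ and $v=f-g$ are nonzero odd functions with disjoint supports. Let $q$ be the least positive integer with $v(q)\ne0$. Then $u(q)=0$, and $q<n/2$ since $v(n-q)=-v(q)$. We also assume that
\begin{equation}\label{eq:normal}
u(a)\ne0\quad\text{for some }a\in[q-1].
\end{equation}
If this fails for $g$ then it holds for $g^r$, because reversing $g$ interchanges $u$ and $v$.

\begin{definition}\label{def:rigid}
For a divisor $m$ of $n$, let $\pi(m)$ be the least positive multiple $M$ of $m$ such that
$$f(a+M)=f(a)\quad\text{whenever }m\nmid a\text{ and }0<a<n-M.$$
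Note that $m\le\pi(m)\le n$. Call $k\in[n-1]$ \textit{$m$-long} if $m\mid k$ and either $k>n/2$ or $k\ge\pi(m)$. A divisor $m>1$ of $n$ is \textit{rigid} if
\begin{enumerate}
\item[(R1)] $f=_mg$, and
\item[(R2)] whenever $k$ is $m$-long and $\pre_kf\approx_m\suf_kf$, we have $\pre_kf=_m\suf_kf$.
\end{enumerate}
\end{definition}

By \eqref{eq:circ}, a divisor that satisfies (R1) and $\pi(m)=m$ yields a common right factor of our two compositions. The role of (R2) is to let us pass from $m$ to $\pi(m)$ until this happens.

\begin{proposition}\label{prop:start}
A rigid divisor exists.
\end{proposition}

\begin{proof}
For $a\in[q-1]$ we have $v(a)+v(q-a)=0\ne v(q)$, so Lemma~\ref{lem:add} gives $u(a)+u(q-a)=u(q)=0$. Hence the $q$-periodic function $w$ on $\Z$ that agrees with $u$ on $[q]$ is odd. Let $m$ be its least period. Then $m\mid q$, and $m>1$ by \eqref{eq:normal}, since $w(0)=0$. We will show that $m$ is rigid.

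First we prove by induction on $a$ that
\begin{equation}\label{eq:uw}
v(a)=0\quad\text{and}\quad u(a)=w(a)\qquad\text{for all }a\in[n-1]\text{ with }m\nmid a.
\end{equation}
This is clear for $a<q$. Let $a>q$, and suppose that $v(a)\ne0$. If $b\in[a-1]$ and $b\not\equiv0,a\pmod m$, then $v(b)+v(a-b)=0\ne v(a)$ by induction, so Lemma~\ref{lem:add} gives
$$w(b)+w(a-b)=u(b)+u(a-b)=u(a)=0.$$
Since $w$ is odd, the sum of $w(b)+w(a-b)$ over all residues $b$ modulo $m$ is zero. As $a>m$, we have just shown that every term vanishes except those with $b\equiv0$ and $b\equiv a$. These two are both $w(a)$, so they vanish too. Thus $w(b-a)=w(b)$ for all $b$, contradicting $m\nmid a$. Therefore $v(a)=0$. Now $v(q)+v(a-q)=v(q)\ne v(a)$, so
$$u(a)=u(q)+u(a-q)=w(a-q)=w(a).$$
This proves \eqref{eq:uw}. Since $v(n-q)\ne0$ we have $m\mid n-q$. Hence $m\mid n$, and (R1) holds.

For (R2), let $k$ be $m$-long with $\pre_kf\approx_m\suf_kf$, and let $u',v'$ be the $k$-periodic functions that Lemma~\ref{lem:add} attaches to this pair of words. If $a\in[k-1]$ and $m\nmid a$, then by (R1) and \eqref{eq:uw},
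$$u'(a)=f(a)-f(n-a)=f(a)-g(n-a)=w(a).$$
So $u'$ agrees with $w$ outside $m\Z$.

Suppose that $v'(a)\ne0$ for some $a$ with $m\nmid a$. Then $w(a)=0$. Since $a$ is not a period of $w$, there is an integer $b$ with $w(a+b)\ne w(b)$. Replacing $b$ by $-a-b$ if necessary, we may assume that $w(b)\ne0$. Then $m$ divides neither $b$ nor $a+b$, because $w(0)=w(-a)=0$. For every $c\equiv b\pmod m$ we have $u'(a+c)\ne u'(a)+u'(c)$ and $u'(c)\ne0$, so Lemma~\ref{lem:add} gives
$$v'(a+c)=v'(a)+v'(c)=v'(a).$$
Thus $v'$ is a nonzero constant on the class $C=a+b+m\Z$. In other words, $f$ takes one value at all members of $C$ between $0$ and $k$, and the other value at all members of $C$ between $n-k$ and $n$. If $k>n/2$, then these two ranges overlap in an interval of length at least $m$, and so share a member of $C$. If $k\ge\pi(m)$, then periodicity makes $f$ constant on all of $C\cap[n-1]$. Either way we have a contradiction.
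\end{proof}

\begin{proposition}\label{prop:grow}
If $m$ is rigid, then $M=\pi(m)$ is a rigid divisor of $n$.
\end{proposition}

\begin{proof}
We begin by observing that for every multiple $k$ of $m$ with $M\le k<n$,
\begin{equation}\label{eq:period}
\pre_kf\approx_m\suf_kf\quad\text{implies}\quad M\mid n-k.
\end{equation}
Indeed, the values of $f$ outside $m\Z$ extend to an $M$-periodic function $F$ on $\Z\setminus m\Z$. By (R2) we have $F(a+n-k)=F(a)$ for all $a\in[k-1]$ with $m\nmid a$. These $a$ cover a full period, so $n-k$ is a period of $F$. Its remainder modulo $M$ is a multiple of $m$ that also preserves $F$, and so is zero by the minimality of $M$.

Next we prove (R1) for $M$. Suppose that $f(a)\ne g(a)$. Lemma~\ref{lem:descent}, with moduli $m$ and $n$, shows that $m\mid a$ and
$$\pre_{n-a}f\approx_m\suf_{n-a}g=_m\suf_{n-a}f.$$
For $a=q$ we have $n-q>n/2$, so (R2) gives $\pre_{n-q}f=_m\suf_{n-q}f$, and hence $M\le q$. For general $a$ we have $v(n-a)\ne0$, so $n-a\ge q\ge M$, and \eqref{eq:period} gives $M\mid a$. In particular $M$ divides both $q$ and $n-q$. Therefore $M\mid n$ and $f=_Mg$.

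Lastly we prove (R2) for $M$. Let $k$ be $M$-long with $\pre_kf\approx_M\suf_kf$. Since $M\mid n-k$, periodicity gives $\pre_kf=_m\suf_kf$. If $\pi(M)=M$, it likewise gives $\pre_kf=_M\suf_kf$ and we are done. Otherwise both $\pi(M)$ and $n/2$ exceed $M$, so $k\ge2M$. Suppose that $\pre_kf$ and $\suf_kf$ differ at a position $a$ with $M\nmid a$. By Lemma~\ref{lem:add} they also differ at $k-a$, so we may assume that $k-a\ge k/2\ge M$. Lemma~\ref{lem:descent}, applied to these two words of size $k$, gives $m\mid a$ and
$$\pre_{k-a}f\approx_m\suf_{k-a}f.$$
By \eqref{eq:period} we have $M\mid n-k+a$. Hence $M\mid a$, a contradiction.
\end{proof}

The first rigid divisor can be too small, as our next example shows.

\begin{example}
Let $\gamma=(1,4,1,3,3)$, and let $f$ and $g$ be the words of $(1,2)\circ\gamma$ and $(2,1)\circ\gamma$. Then $n=36$ and $q=12$. The values of $u$ on $[12]$ are $1,0,-1,0$ repeated three times, so Proposition~\ref{prop:start} produces $m=4$. The word $f$ is constant on each odd class modulo $4$, but at $2,6,\dots,34$ it reads $010010010$. Thus $\pi(4)=12$. Now $\pi(12)=12$, and $\pre_{12}f$ is the word of the common factor $\gamma$.
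\end{example}

\section{Equality of weighted paths and of ribbon Schur functions}\label{sec:equality}
We can now prove the classification \cite[Theorem 4.12]{AWvW}.

\begin{theorem}\label{the:main}
For any two nonempty compositions $\alpha$ and $\beta$,
$$X_{(P_{\ell(\alpha)},\alpha)}=X_{(P_{\ell(\beta)},\beta)}\quad\text{if and only if}\quad\alpha\sim\beta.$$
\end{theorem}

\begin{proof}
By Corollaries~\ref{cor:suff} and~\ref{cor:N}, it remains to show that if $\alpha,\beta\vDash n$ have words $f,g$ with $N_f=N_g$, then $\alpha\sim\beta$. We use induction on $n$. The claim is immediate if $g\in\{f,f^r\}$, which includes the case $n=1$. Otherwise, since $\alpha\sim\beta^r$ implies $\alpha\sim\beta$, we may reverse $\beta$ if necessary so that \eqref{eq:normal} holds.

By Proposition~\ref{prop:start} there is a largest rigid divisor $m$, and by Proposition~\ref{prop:grow} it satisfies $\pi(m)=m$. Hence
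$$f(a)=g(a)=f(a\bmod m)\quad\text{whenever }m\nmid a.$$
Let $\gamma\vDash m$ have word $\pre_mf$, and let $\alpha',\beta'\vDash n/m$ have words $f'(a)=f(ma)$ and $g'(a)=g(ma)$. By \eqref{eq:circ} we have $\alpha=\alpha'\circ\gamma$ and $\beta=\beta'\circ\gamma$. For every $\delta=(\delta_1,\dots,\delta_t)\vDash n/m$,
$$N_{f'}(\delta)=N_f(m\delta_1,\dots,m\delta_t)=N_g(m\delta_1,\dots,m\delta_t)=N_{g'}(\delta).$$
As $m>1$, induction gives $\alpha'\sim\beta'$. Appending the factor $\gamma$ to both factorizations gives $\alpha\sim\beta$.
\end{proof}

The complete homogeneous symmetric functions $h_i$ also freely generate $\Sym$ \cite[Chapter 7]{EC2}. In terms of them, the \textit{ribbon Schur function} of $\alpha$ is
$$r_\alpha=\sum_{\beta\succcurlyeq\alpha}(-1)^{\ell(\alpha)-\ell(\beta)}h_{\beta_1}\cdots h_{\beta_{\ell(\beta)}}.$$
We therefore recover the classification in \cite[Theorem 4.1]{BTvW}.

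\begin{corollary}\label{cor:ribbon}
We have $r_\alpha=r_\beta$ if and only if $\alpha\sim\beta$.
\end{corollary}

\begin{proof}
By \eqref{eq:power}, the automorphism of $\Sym$ with $h_i\mapsto p_i$ sends $r_\alpha$ to $X_\alpha$. Now apply Theorem~\ref{the:main}.
\end{proof}

\begin{remark}
The automorphism in the last proof is the map $U$ of \cite{AWvW}, where it is used to make the opposite deduction. Our overall plan is due to Billera, Thomas and van Willigenburg \cite{BTvW}: count coarsenings, begin with those having two parts, locate the first disagreement, and seek periodicity away from the multiples of a divisor of $n$.

The saving lies in how that periodicity is obtained. Lemma~\ref{lem:add} treats all coarsenings with three parts at once, by comparing a sum and a product. Longer coarsenings never have to be constructed, since Lemma~\ref{lem:descent} removes one part at a time and (R2) carries the information from each divisor to the next. The argument uses neither irreducible factorizations nor their uniqueness. Even the transitivity of $\sim$ is a consequence of Theorem~\ref{the:main} and plays no part in its proof.
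\end{remark}

\end{document}
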